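\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Subsets of surfaces are shape injective]{Subsets of surfaces are $\pi_1$-shape injective:\\ a short proof by medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer and Zastrow that the fundamental group of an arbitrary subset of a closed surface injects into its first shape homotopy group. The proof rests on a median construction, which replaces any null-homotopy of a planar loop by one whose image is no larger and whose modulus of continuity depends only on the loop. The same construction shows that planar sets are aspherical.
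\end{abstract}

\maketitle

\section{Introduction}

A loop in a locally complicated space $X$ may contract in every polyhedral approximation of $X$ and still be essential in $X$. Such loops make up the kernel of the natural homomorphism $\varphi:\pi_1(X,x_0)\to\check\pi_1(X,x_0)$ to the first shape homotopy group. This kernel is trivial for 1-dimensional compacta \cite{CF,EK}. Fischer and Zastrow \cite[Theorem~5]{FZ} proved that it is also trivial for every subset of a closed surface.

The difficulty is to produce one null-homotopy from a sequence of unrelated null-homotopies in better and better approximations. In \cite{FZ}, the problem is transferred to Sierpi\'nski-like spaces by means of the boundary extension of Riemann maps and Whyburn's characterization of the Sierpi\'nski carpet. There, following \cite{Z}, the loop is coded by a sequence of words, coherent cancellations of these words are selected, and a homotopy is assembled from the resulting cellulations of the disk. Another approach is due to Cannon and Conner \cite[Theorem~1.4]{CC}. By collapsing parallel line segments, they embed the fundamental group of a planar Peano continuum in that of a 1-dimensional one, to which the 1-dimensional theory applies. See also \cite[\S2]{K}.

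In this article, we obtain the null-homotopy directly from the Arzel\`a--Ascoli theorem. To any map $h$ from the disk to the plane we associate a ``median'' $m(a,b,c)$ of three points of the disk. It lies in the image of $h$, and it equals $h(a)$ if $a=b$. If $h$ extends the loop $\alpha$ and $e(t)=\exp(2\pi it)$, then the formula
\[
H(s,t)=m\big(e(0),e(s),e(t)\big)
\]
gives a new contraction of $\alpha$, whose modulus of continuity does not depend on $h$. No words, cellulations, carpets or results on 1-dimensional fundamental groups are needed. The proof applies to non-compact surfaces as well.

The median of a single real function is not new. The components of the level sets of a function on a disk or a sphere form a tree, as was shown by Kronrod \cite{Kr}. Evaluating the function at a median of this tree is a familiar device in Aarnes' theory of quasi-states \cite{A,EP}, where it is also known that the median level components of two functions intersect \cite[\S2]{EPZ}. Lemmas~\ref{meet} and~\ref{exist} are versions of these facts, and we prove them in full. What appears to be new is to apply them to the two coordinates of a null-homotopy and to let the three points move. From \cite{FZ} we keep the ideas of puncturing the complementary components of the loop and of passing to a universal cover.

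The article is organized as follows. Section~\ref{shape} records the one property of $\varphi$ that we use. Section~\ref{main} reduces the main result, Theorem~\ref{surface}, to a statement about nested compact subsets of the plane. That statement, Theorem~\ref{nested}, is proved in Section~\ref{tools}, which does not depend on the preceding sections.

\section{The first shape homotopy group}\label{shape}

All maps are continuous. A \emph{surface} is a second countable Hausdorff 2-manifold without boundary, and a \emph{continuum} is a nonempty compact connected metric space. A loop $\alpha:S^1\to Y$ is \emph{null-homotopic in $Y$} if it extends to a map of the closed disk $D^2$ into $Y$. For a based loop, this is the same as being trivial in the fundamental group. Distances and diameters in $\R^2$ refer to the maximum norm $\|\cdot\|$.

Let $(X,x_0)$ be a pointed separable metric space and $\U$ a locally finite open cover of $X$, with a distinguished member $\ast$ containing $x_0$. A partition of unity yields a \emph{canonical map} $p_\U:(X,x_0)\to(N(\U),\ast)$ to the nerve, which sends each point $x$ into the simplex spanned by the members of $\U$ that contain $x$. Under refinement, the groups $\pi_1(N(\U),\ast)$ form an inverse system. Its limit is $\check\pi_1(X,x_0)$, and $\varphi([\alpha])=([p_\U\circ\alpha])_\U$; see \cite{MS}. Thus $\varphi([\alpha])=1$ means that every $p_\U\circ\alpha$ is null-homotopic. The following consequence is standard.

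\begin{lemma}\label{nbhd}
Let $X$ be a subset of a surface $M$, and let $\alpha$ be a loop in $X$ at $x_0$ with $\varphi([\alpha])=1$. Then $\alpha$ is null-homotopic in every open set $W\subseteq M$ that contains $X$.
\end{lemma}

\begin{proof}
Every surface can be triangulated \cite[Chapter~I]{AS}, so fix a triangulation of $W$. The nonempty intersections of $X$ with the open vertex stars form a locally finite open cover $\U$ of $X$. For each $U\in\U$, choose a vertex $v(U)$ whose open star contains $U$. If $x\in U$, then $v(U)$ is a vertex of the smallest simplex $\sigma(x)$ containing $x$. Hence $v$ extends to a simplicial map $v:N(\U)\to W$, and $v(p_\U(x))\in\sigma(x)$ for all $x\in X$. So $\alpha$ is homotopic in $W$, along straight lines in simplices, to the null-homotopic loop $v\circ p_\U\circ\alpha$.
\end{proof}

\section{The main theorem}\label{main}

We use two classical facts.
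\begin{itemize}
\item[(F1)] Each component of the complement of a continuum in $S^2$ is homeomorphic to $\R^2$. (Such a component has nonempty connected complement, so \cite[Theorem~13.11]{R} applies.)
\item[(F2)] The universal cover of a connected non-compact surface is homeomorphic to $\R^2$ \cite[Chapter~I]{AS}.
\end{itemize}
We begin with the plane.

\begin{theorem}\label{plane}
Let $X\subseteq\R^2$ be any set. If a loop $\alpha:S^1\to X$ is null-homotopic in $\R^2\setminus F$ for every finite set $F\subseteq\R^2\setminus X$, then $\alpha$ is null-homotopic in $X$.
\end{theorem}

\begin{proof}
Write $S^2=\R^2\cup\{\infty\}$. Let $U_1,U_2,\dots$ be the finite or infinite list of those components of $S^2\setminus\alpha(S^1)$ which are not contained in $X$, with $\infty\in U_1$. Pick $z_i\in U_i\setminus X$, with $z_1=\infty$. By (F1), there are homeomorphisms $g_i:\R^2\to U_i$ with $g_i(0)=z_i$. For $n\geqslant1$, put
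\[
K_n=S^2\setminus\bigcup_{i\leqslant n}g_i\big(\{w\in\R^2\mid \|w\|<n\}\big).
\]
These are decreasing compact subsets of $\R^2$ containing $\alpha(S^1)$, and
\[
\bigcap_nK_n=S^2\setminus\bigcup_iU_i\subseteq X.
\]
The set $S^2\setminus\{z_i\mid i\leqslant n\}$ retracts onto $K_n$: send $g_i(w)$ to $g_i(nw/\|w\|)$ whenever $i\leqslant n$ and $0<\|w\|\leqslant n$. By hypothesis, $\alpha$ is null-homotopic in this set, and therefore it is null-homotopic in $K_n$. By Theorem~\ref{nested} below, $\alpha$ is null-homotopic in $\bigcap_nK_n$, and hence in $X$.
\end{proof}

\begin{theorem}\label{surface}
Let $X$ be any subset of a surface $M$, closed or not, and let $x_0\in X$. Then $\varphi:\pi_1(X,x_0)\to\check\pi_1(X,x_0)$ is injective.
\end{theorem}

\begin{proof}
Let $\varphi([\alpha])=1$. By Lemma~\ref{nbhd},
\begin{equation}\label{punctures}
\text{$\alpha$ is null-homotopic in $M\setminus F$ for every finite $F\subseteq M\setminus X$.}
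\end{equation}
We show that \eqref{punctures} alone makes $\alpha$ null-homotopic in $X$. Discarding the components of $M$ that do not contain $x_0$, we may assume that $M$ is connected. If $X=M$, take $F=\emptyset$. Otherwise, delete a point of $M\setminus X$ from $M$. This preserves \eqref{punctures}, and now (F2) provides a covering map $q:\R^2\to M$.

Being null-homotopic in $M$, the loop $\alpha$ lifts to a loop $\tilde\alpha$ in $\tilde X=q^{-1}(X)$. If $E\subseteq\R^2\setminus\tilde X$ is finite, then $q(E)$ is a finite subset of $M\setminus X$. So $\alpha$ extends to a map $D^2\to M\setminus q(E)$, which lifts to an extension $D^2\to\R^2\setminus E$ of $\tilde\alpha$. By Theorem~\ref{plane}, $\tilde\alpha$ is null-homotopic in $\tilde X$. Applying $q$, we see that $\alpha$ is null-homotopic in $X$.
\end{proof}

\section{Some properties of maps into the plane}\label{tools}

Throughout this section, $Z$ is a simply connected, locally path connected continuum. Only $Z=D^2$ is needed for the main theorem.

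\begin{theorem}\label{median}
For every map $h:Z\to\R^2$ there is a function $m:Z^3\to h(Z)$, symmetric in its three arguments, such that for all $a,b,c,c'\in Z$,
\begin{itemize}
\item[(i)] $m(a,a,c)=h(a)$;
\item[(ii)] $\|m(a,b,c)-m(a,b,c')\|\leqslant\diam h(\gamma)$ for every path $\gamma$ in $Z$ from $c$ to $c'$.
\end{itemize}
\end{theorem}

The proof requires a definition and two lemmas.

\begin{definition}
A \emph{hub} for $(a,b,c)\in Z^3$ is a continuum $L\subseteq Z$ that meets every path in $Z$ from $a$ to $b$, from $b$ to $c$, or from $a$ to $c$.
\end{definition}

\begin{lemma}\label{meet}
Any two hubs for $(a,b,c)$ intersect.
\end{lemma}

\begin{proof}
Suppose that $L$ and $L'$ are disjoint hubs. From each of $a,b,c$, run a path until it first reaches $L\cup L'$. Two of the three paths end in the same hub; say those from $a$ and $b$ end in $L$. Together with $L$, they form a connected subset of $Z\setminus L'$ that contains $a$ and $b$. Components of the open set $Z\setminus L'$ are path connected, so some path from $a$ to $b$ misses $L'$. This is a contradiction.
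\end{proof}

\begin{lemma}\label{exist}
Every map $f:Z\to\R$ is constant on some hub for $(a,b,c)$.
\end{lemma}

\begin{proof}
Fix $n\geqslant1$. The components of the sets $f^{-1}\big((\frac{k-1}{n},\frac{k+1}{n})\big)$, $k\in\mathbb Z$, are open and path connected. Let $\U$ be a cover of $Z$ by finitely many of them. No point lies in three members of $\U$, so the nerve $N$ of $\U$ is a graph. It is connected because $Z$ is.

We claim that $N$ is a tree. Suppose that $U_1,\dots,U_r$ are the consecutive vertices of an embedded cycle. Taking indices modulo $r$, choose points $y_i\in U_i\cap U_{i+1}$ and paths $\gamma_i$ in $U_i$ from $y_{i-1}$ to $y_i$. A canonical map $Z\to N$ sends $y_i$ into the edge $[U_i,U_{i+1}]$, and it sends $\gamma_i$ into the closed star of the vertex $U_i$, which is contractible. So it carries the loop $\gamma_1\cdots\gamma_r$ to a loop homotopic to the cycle. This is impossible, since the cycle is essential in $N$ and $Z$ is simply connected.

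Choose members $U_a\ni a$, $U_b\ni b$ and $U_c\ni c$ of $\U$. In the tree $N$, the three (possibly degenerate) arcs that join these vertices in pairs have a common vertex $V_n\in\U$. Let $\gamma$ be a path joining two of $a,b,c$, say $a$ and $b$. The members of $\U$ that meet $\gamma$ span a connected subgraph of $N$. This subgraph contains $U_a$ and $U_b$, and hence $V_n$. So $\gamma$ meets $V_n$. Thus $\cl V_n$ is a hub, and $\diam f(\cl V_n)\leqslant2/n$.

The subcontinua of $Z$ form a compact space in the Hausdorff metric \cite[Chapter~IV]{N}, so a subsequence of $(\cl V_n)$ converges to a continuum $L$. A path that meets every $\cl V_n$ also meets $L$, so $L$ is a hub. By uniform continuity, $f$ is constant on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{median}]
For a map $f:Z\to\R$, let $m_f(a,b,c)$ be the value of $f$ on a hub for $(a,b,c)$ on which $f$ is constant. Such a hub exists by Lemma~\ref{exist}, and the value does not depend on the hub by Lemma~\ref{meet}. Write $h=(f,g)$ and define
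\[
m=(m_f,m_g).
\]
This function is symmetric. By Lemma~\ref{meet}, a hub on which $f$ is constant and a hub on which $g$ is constant have a common point $z$. Hence $m(a,b,c)=h(z)\in h(Z)$.

Every hub for $(a,a,c)$ meets the constant path at $a$. This gives (i).

For (ii), let $L$ and $L'$ be hubs for $(a,b,c)$ and $(a,b,c')$, respectively, on each of which $f$ is constant. Suppose that $\gamma$ misses $L$. A path from $a$ or $b$ to $c'$ can be continued along $\gamma$ to $c$, so it must meet $L$. Then $L$ is also a hub for $(a,b,c')$, and $m_f(a,b,c)=m_f(a,b,c')$. The same equality holds if $\gamma$ misses $L'$. If $\gamma$ meets both $L$ and $L'$, then both values lie in $f(\gamma)$. In all cases,
\[
|m_f(a,b,c)-m_f(a,b,c')|\leqslant\diam f(\gamma).
\]
The same argument applies to $g$, and (ii) follows.
\end{proof}

We can now prove the statement used in Section~\ref{main}.

\begin{theorem}\label{nested}
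Let $K_1\supseteq K_2\supseteq\cdots$ be compact subsets of $\R^2$. A loop $\alpha$ that is null-homotopic in every $K_n$ is null-homotopic in $\bigcap_nK_n$.
\end{theorem}

\begin{proof}
Put $e(t)=\exp(2\pi it)$ and $\beta=\alpha\circ e:[0,1]\to\R^2$, and let
\[
\omega(\delta)=\max\{\|\beta(s)-\beta(t)\| : |s-t|\leqslant\delta\}.
\]
Extend $\alpha$ to a map $h_n:D^2\to K_n$, and let $m_n$ be the function that Theorem~\ref{median} provides for $h_n$. Define $H_n:[0,1]^2\to K_n$ by
\[
H_n(s,t)=m_n\big(e(0),e(s),e(t)\big).
\]
Apply (ii) to arcs of $S^1$, on which $h_n=\alpha$, one variable at a time. This gives
\begin{equation}\label{modulus}
\|H_n(s,t)-H_n(s',t')\|\leqslant\omega(|s-s'|)+\omega(|t-t'|)
\end{equation}
for all $n$. By the Arzel\`a--Ascoli theorem, a subsequence of $(H_n)$ converges uniformly to a map $H$. Since the $K_n$ are closed and nested, $H$ takes its values in $\bigcap_nK_n$.

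By (i), symmetry and $e(1)=e(0)$, each $H_n$, and therefore $H$, satisfies
\[
H(s,s)=\beta(s),\qquad H(s,0)=H(1,t)=\beta(0).
\]
So $(s,u)\mapsto H(s,us)$ is a homotopy in $\bigcap_nK_n$, relative to endpoints, from the constant path to $\beta$.
\end{proof}

This completes the proof of Theorem~\ref{surface}. We close with some by-products.

\begin{remark}
The construction can also be applied to a single null-homotopy in an arbitrary set $X\subseteq\R^2$. By \eqref{modulus}, a Lipschitz or H\"older loop that is null-homotopic in $X$ has a null-homotopy in $X$ of the same regularity.
\end{remark}

\begin{remark}
Theorems~\ref{plane} and~\ref{surface} fail for subsets of $\R^3$ \cite[Example~3]{FZ}. In this section, the dimension of the target is used only once: to place $m(a,b,c)$ in $h(Z)$, we need a point common to one hub for each coordinate, and Lemma~\ref{meet} supplies it for two hubs.
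\end{remark}

Taking $Z$ to be a sphere, we recover the asphericity of planar sets, which was proved in \cite{Z} and again in \cite{CCZ,K}. The argument by which a function satisfying (i) kills homotopy groups is known; compare \cite{T} and the ``mixers'' of \cite{MV}.

\begin{corollary}
If $x_0\in X\subseteq\R^2$ and $n\geqslant2$, then $\pi_n(X,x_0)=0$.
\end{corollary}

\begin{proof}
Given $h:(S^n,\ast)\to(X,x_0)$, let $m:(S^n)^3\to X$ be as in Theorem~\ref{median}. By (ii) and symmetry, $m$ is continuous. In $\pi_n((S^n)^3)$, the class of the diagonal map is the sum of the classes of the three based inclusions of the factors. By (i), the composition of $m$ with the diagonal is $h$, while its composition with each of these inclusions is constant. Hence $[h]=0$.
\end{proof}

\end{document}
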